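\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{remark}{\bf Remark}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oH}{\overline{H}}

\begin{document}

\title{A Short Derivation of the Degrees of Freedom Regions of Two-User and Certain Three-User MIMO Broadcast Channels with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MIMO Gaussian broadcast channel (BC) with i.i.d.\ Rayleigh fading and delayed channel state information at the transmitter (CSIT) is considered. Vaze and Varanasi gave an outer bound on its degrees of freedom (DoF) region for any numbers of users and antennas. They proved it tight (a) for two users, and (b) for three users with $N$ antennas each and at most $2N$ transmit antennas. Short, self-contained proofs of all these results are given here. The outer bound follows from one lemma about a single channel use: each further receive antenna adds no more entropy than the previous one, and only a bounded amount once the receive antennas outnumber the transmit antennas. The two-user region is achieved without cases or corner points. The three-user region follows from a one-line identity that merges two private vectors into one common vector. Noise and the power constraint are fully accounted for, and only textbook information theory is assumed.
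\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ transmitter} with $M$ antennas that serves receivers with $N_1,\ldots,N_K$ antennas has $\min(M,\sum_i N_i)$ sum-DoF when it knows the current channel \cite{WSS}. Under Rayleigh fading it has only $\min(M,\max_i N_i)$ when it has no channel knowledge \cite{VVnoCSIT}. Maddah-Ali and Tse \cite{MAT} discovered that knowledge of past channels recovers part of this loss, even if the past is independent of the present. Such knowledge tells the transmitter what each receiver has overheard, so that one later transmission can serve several receivers.

Vaze and Varanasi \cite{VV} carried this theory over to receivers with several antennas. Their main result is an outer bound on the DoF region of the $K$-user MIMO BC, together with its tightness for all two-user and certain three-user channels. They prove the bound twice. One proof combines El Gamal's theorem on degraded BCs with feedback \cite{ElGamal} with the no-CSIT converse of \cite{VVnoCSIT}. The other takes seven lemmas, two of which rest on arguments in \cite{VVIC}. Two-user achievability is split into three antenna regimes. Three-user achievability imports the scheme of Abdoli, Ghasemi and Khandani \cite{AGK} and then treats five kinds of planar sections of the region.

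In this paper, the three theorems of \cite{VV} are proved in full without using any of the results just cited. For the converse, we pass to a single channel use at the outset and measure the entropy contributed by one receive antenna at a time. These contributions form a nonincreasing sequence whose terms after the $M$th are bounded, and the outer bound is a telescoping sum of their averages. For two users, the inequalities that define the region are exactly the decoding conditions of one scheme. For three users, we observe that after the difference of two users' vectors is sent, both users lack the \emph{same} vector.

Several ingredients come from earlier work. The genie is that of \cite{MAT,VV}, and the auxiliary variables are of the kind used in \cite{ElGamal}. The symmetry between antennas is the statistical equivalence of channel outputs of \cite{VV,VVIC}. That symmetry yields decreasing entropy increments goes back to Han \cite{Han}; it is used for delayed CSIT in \cite{VV} and by Yang, Kobayashi, Piantanida and Shamai \cite{YKPS}, whose converses are the closest to ours. The exchange of overheard signals is due to \cite{MAT}, and our schemes are streamlined forms of those in \cite{MAT,VV,AGK}. Zhang and Wang \cite{ZW} also translate between phase lengths and DoF inequalities. The contribution here is the shorter proof; the regions are not new.

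Section \ref{sec:model} gives the model and the statements, and compares the proofs with earlier ones. Sections \ref{sec:outer}--\ref{sec:three} prove one theorem each, and Section \ref{sec:concl} concludes.

\section{Channel Model and Main Results}\label{sec:model}

\subsection{The MIMO Gaussian BC}

In slot $t$, receiver $i\in\{1,\ldots,K\}$ observes
\[
Y_i(t)=H_i(t)X(t)+Z_i(t)\in\mathbb{C}^{N_i},
\]
where $X(t)\in\mathbb{C}^M$ satisfies $\mathbb{E}\|X(t)\|^2\le P$ for every $t$. All entries of all the $H_i(t)$ and $Z_i(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$ and independent of the messages. Stacking the users in order gives $Y(t)=H(t)X(t)+Z(t)$. We write $\overline{V}(t)=(V(1),\ldots,V(t))$ for the history of a sequence $V$. Logarithms are to base $2$.

In a code of length $n$, the messages $\cM_1,\ldots,\cM_K$ are independent, and $\cM_i$ is uniform on $2^{nR_i}$ values. \emph{Delayed CSIT} means that $X(t)$ is a function of the messages and $\oH(t-1)$. Receiver $i$ decodes $\cM_i$ from $\oY_i(n)$ and $\oH(n)$. A longer finite delay $\Delta$ changes nothing below: the converse still applies, and $\Delta$ copies of a scheme can be interleaved.

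The capacity region $\mathcal{C}(P)$ consists of the rate tuples for which all error probabilities can be made to vanish as $n\to\infty$. The DoF region $\bD$ consists of the limits of $R(P)/\log P$ as $P\to\infty$, where $R(P)\in\mathcal{C}(P)$. It contains the origin and is convex by time sharing.

\subsection{Main Results}

The following are Theorems 1--3 of \cite{VV}.

\begin{theorem}\label{thm:outer}
For all $K$, $M$ and $N_1,\ldots,N_K$, every $d\in\bD$ satisfies
\[
\sum_{i=1}^K\frac{d_{\pi(i)}}{\min\big(M,\sum_{j=i}^K N_{\pi(j)}\big)}\le 1
\]
for every permutation $\pi$ of $\{1,\ldots,K\}$.
\end{theorem}
\begin{IEEEproof}
Given in Section \ref{sec:outer}.
\end{IEEEproof}

With two users, these inequalities describe the whole region.

\begin{theorem}\label{thm:two}
If $K=2$, then $\bD$ is the set of $d_1,d_2\ge0$ with
\[
\frac{d_i}{\min(M,N_i)}+\frac{d_j}{\min(M,N_1+N_2)}\le1,\qquad (i,j)=(1,2),\,(2,1).
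\]
\end{theorem}
\begin{IEEEproof}
Given in Section \ref{sec:two}.
\end{IEEEproof}

The same is true for a class of three-user channels.

\begin{theorem}\label{thm:three}
If $K=3$, $N_1=N_2=N_3=N$ and $M\le2N$, then $\bD$ is the set of $d_1,d_2,d_3\ge0$ with
\[
\frac{d_i}{\min(M,N)}+\frac1M\sum_{j\ne i}d_j\le1,\qquad i=1,2,3.
\]
\end{theorem}
\begin{IEEEproof}
Given in Section \ref{sec:three}.
\end{IEEEproof}

We assume only the following facts from \cite{CT}: the chain rules, that conditioning does not increase entropy, the bound $h(y)\le\log(\pi e\,\mathbb{E}|y|^2)$ for a complex scalar $y$, Fano's inequality, and the achievability of every rate below the maximal input--output mutual information of a discrete memoryless channel.

\subsection{A comparison with earlier proofs}

The converse through \cite{ElGamal} is brief because it quotes two other converses. Even the later proof of the no-CSIT one in \cite{RHCno} needs its own Fano argument, a step that removes surplus antennas, and a sliding-window entropy inequality proved by induction. The other route compares the entropies of two blocks of outputs. It is followed in \cite{VV} in general, in \cite{YKPS} for two receivers, and in \cite{RHCalt} for single-antenna receivers with $M\ge K$.

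Section \ref{sec:outer} needs no comparison of blocks and removes no antenna. By monotonicity, one scalar estimate for antenna $M+1$ covers all surplus antennas of all users. The DoF of the point-to-point MIMO channel are not needed either, since the variance of one scalar output takes their place.

On the achievability side, inequality \eqref{eq:fit} replaces the three regimes and the corner points of \cite{VV}, and identity \eqref{eq:share} replaces its five planar sections. The point imported there from \cite{AGK} is derived here from identity \eqref{eq:merge}. Neither scheme uses random precoding, and the only matrices inverted are submatrices of a single $H(t)$.

\section{Proof of Theorem \ref{thm:outer}}\label{sec:outer}

{\em Notation:} Given $\pi$, rename user $\pi(K+1-i)$ as user $i$. Put
\[
L_i=N_1+\cdots+N_i,\qquad m_i=\min(M,L_i),\qquad m_0=1,
\]
so that the claim reads $\sum_{i=1}^K d_i/m_i\le1$. The subscript $[1:i]$ collects users $1,\ldots,i$, and is empty for $i=0$. Thus $Y_{[1:i]}(t)$ consists of the first $L_i$ entries of $Y(t)$.

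The following lemma concerns a single channel use.

\begin{lemma}\label{lem:antenna}
Let $(y_1,\ldots,y_L)^{\mathsf T}=HX+Z$, where the entries of $H\in\mathbb{C}^{L\times M}$ and $Z\in\mathbb{C}^L$ are i.i.d.\ $\mathcal{CN}(0,1)$. Suppose that $(U,X)$ is independent of $(H,Z)$ and $\mathbb{E}\|X\|^2\le P$. Define
\[
g(k)=h(y_k\mid y_1,\ldots,y_{k-1},U,H)-\log(\pi e).
\]
Then
\begin{itemize}
\item[(a)] $\log(1+P)\ge g(1)\ge g(2)\ge\cdots\ge g(L)\ge0$;
\item[(b)] $g(k)\le c_M$ for $k>M$, where $c_M<\infty$ depends only on $M$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Given in Section \ref{sec:antenna}.
\end{IEEEproof}

Take codes that achieve $(R_1,\ldots,R_K)$. For $0\le i\le K$, let
\[
U_i(t)=\big(\cM_{[1:i]},\ \oY_{[1:i]}(t-1),\ \oH(t-1)\big).
\]
Because the CSIT is delayed, $(U_i(t),X(t))$ is independent of $(H(t),Z(t))$. So Lemma \ref{lem:antenna} applies to slot $t$ with $U=U_i(t)$. Let $g_i(k)$ be the average of the resulting numbers $g(k)$ over $t=1,\ldots,n$. Each sequence $g_i$ inherits (a) and (b).

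For $1\le i\le K$, Fano's inequality gives, with $\epsilon_n\to0$,
\begin{align}
n(R_i-\epsilon_n)
&\le I\big(\cM_i;\oY_{[1:i]}(n),\oH(n)\,\big|\,\cM_{[1:i-1]}\big)\nonumber\\
&=\sum_{t=1}^n I\big(\cM_i;Y_{[1:i]}(t)\,\big|\,\cM_{[1:i-1]},\oY_{[1:i]}(t-1),\oH(t)\big)\label{eq:chain}\\
&\le\sum_{t=1}^n\Big[h\big(Y_{[1:i]}(t)\,\big|\,U_{i-1}(t),H(t)\big)-h\big(Y_{[1:i]}(t)\,\big|\,U_i(t),H(t)\big)\Big]\label{eq:drop}\\
&=n\sum_{k=1}^{L_i}\big[g_{i-1}(k)-g_i(k)\big].\label{eq:rate}
\end{align}
Here \eqref{eq:chain} is the chain rule over time, using that $H(t)$ is independent of the messages and the past. In \eqref{eq:drop}, $\oY_i(t-1)$ is dropped from the conditioning of the first entropy. Equality \eqref{eq:rate} is the chain rule over antennas.

Let $\lambda_i$ be the mean of $g_i(1),\ldots,g_i(m_i)$. Since $g_{i-1}$ is nonincreasing and $m_i\ge m_{i-1}$, the mean of its first $m_i$ terms is at most $\lambda_{i-1}$. A term of \eqref{eq:rate} with $k>m_i$ has $k>M$, and so is at most $c_M$. Therefore
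\[
R_i-\epsilon_n\le m_i(\lambda_{i-1}-\lambda_i)+(L_i-m_i)\,c_M .
\]
Divide by $m_i$ and sum over $i$. The differences telescope to $\lambda_0-\lambda_K\le\log(1+P)$, and letting $n\to\infty$ gives
\begin{equation}\label{eq:finite}
\sum_{i=1}^K\frac{R_i}{m_i}\le\log(1+P)+c_M\sum_{i=1}^K\frac{L_i-m_i}{m_i}.
\end{equation}
Dividing by $\log P$ and letting $P\to\infty$ proves the theorem.

\begin{remark}[Finite Power and Output Feedback]
Bound \eqref{eq:finite} holds for every $P$, with a constant in place of an $o(\log P)$ term. The proof also applies unchanged when $X(t)$ may depend on all past outputs, an extension noted in \cite{VV}.
\end{remark}

\subsection{Proof of Lemma \ref{lem:antenna}}\label{sec:antenna}

(a) We have $\mathbb{E}|y_k|^2=\mathbb{E}\|X\|^2+1$, so $g(k)\le\log(1+P)$. Conditioning also on $X$ leaves only the noise $z_k$, so $g(k)\ge0$. In particular, all these entropies are finite. Next,
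\begin{align*}
h(y_{k+1}\mid y_1,\ldots,y_k,U,H)&\le h(y_{k+1}\mid y_1,\ldots,y_{k-1},U,H)\\
&=h(y_k\mid y_1,\ldots,y_{k-1},U,H).
\end{align*}
The equality holds because swapping rows $k$ and $k+1$ of $(H,Z)$ preserves the law of $(U,X,H,Z)$, and knowing the swapped matrix is the same as knowing $H$.

(b) By (a), it suffices to treat $k=M+1$. Let $A$ consist of the first $M+1$ rows of $H$. Almost surely, there is a unique row vector $v$ with $vA=0$ and $v_{M+1}=1$. The input cancels in
\[
y_{M+1}+\sum_{k\le M}v_ky_k=\sum_{k\le M+1}v_kz_k,
\]
and, given $H$, the right side is $\mathcal{CN}(0,\|v\|^2)$. Translating $y_{M+1}$ in this way and then dropping all conditioning except $H$ gives
\[
g(M+1)\le\mathbb{E}\log\|v\|^2=:c_M .
\]
The law of $A$ is invariant under left multiplication by unitary matrices, so the line spanned by $v$ is uniformly distributed. Hence $\|v\|^2$ has the law of $\|\xi\|^2/|\xi_{M+1}|^2$ with $\xi\sim\mathcal{CN}(0,I_{M+1})$. The numerator and denominator are gamma variables, whose logarithms are integrable. Thus $c_M<\infty$.

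\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Theorem \ref{thm:outer} supplies the converse. For achievability, here and in the next section, we work with the noiseless channel $Y_i(t)=H_i(t)X(t)$. We justify this customary step first.

A \emph{linear scheme} of length $T$ has a vector $u_i\in\mathbb{C}^{s_i}$ of symbols for each user, stacked as $u$. It sends $X(t)=B_tu$, where the matrix $B_t$ is a measurable function of $\oH(t-1)$. It has decoding matrices $D_{it}$, measurable functions of $\oH(T)$, such that almost surely $\sum_tD_{it}H_i(t)B_tu=u_i$ for all $u$ and $i$.

\begin{lemma}\label{lem:noise}
If such a scheme exists, then $(s_1/T,\ldots,s_K/T)\in\bD$.
\end{lemma}
\begin{IEEEproof}
Given in Section \ref{sec:noise}.
\end{IEEEproof}

Two facts are used in both schemes. The transmitter can compute all past noiseless outputs. Also, every square submatrix of $H(t)$ is almost surely invertible, so any $r$ outputs of a slot determine a vector sent on $r$ given antennas.

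By leaving antennas unused, replace $N_i$ by $\min(M,N_i)$ and $M$ by $\min(M,N_1+N_2)$. Then $N_i\le M\le N_1+N_2$, and the claimed region is given by $d_i/N_i+d_j/M\le1$ for $\{i,j\}=\{1,2\}$. It is a polygon with rational vertices, so by convexity it suffices to achieve its rational points.

Given such a point, choose $T$ so that $k_i=Td_i/M$ are integers, and put $T'=T-k_1-k_2$. Multiplied by $TN_i$, the inequalities of the region become
\begin{equation}\label{eq:fit}
k_i(M-N_i)\le T'N_i,\qquad i=1,2.
\end{equation}
In particular, $T'\ge0$.

\emph{\underline{Phase 1}} ($k_1+k_2$ slots). For each user $i$, send $k_i$ vectors of $M$ symbols, one vector per slot. From each of these slots, record the first $M-N_i\le N_j$ outputs of the other receiver $j$ in a list $p_j$. Receiver $j$ knows $p_j$. If receiver $i$ learns it, then it has $M$ outputs for each of its vectors and can decode them all.

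\emph{\underline{Phase 2}} ($T'$ slots). By \eqref{eq:fit}, $p_j$ can be padded with zeros and cut into $T'$ pieces of length $N_i$. In each slot, send the sum of the next piece of $p_2$, placed on the first $N_1$ antennas, and the next piece of $p_1$, placed on the first $N_2$ antennas. Receiver $i$ subtracts the contribution of $p_i$ and solves its $N_i$ outputs for the piece of $p_j$.

User $i$ thus obtains $k_iM=Td_i$ symbols in $T$ slots, and Lemma \ref{lem:noise} completes the proof.

\subsection{Proof of Lemma \ref{lem:noise}}\label{sec:noise}

Let $q=\lceil\sqrt P/\log P\rceil$, and restrict the real and imaginary parts of each symbol to $\{1/q,2/q,\ldots,1\}$. Put $\rho_t=1+\|B_t\|(2\sum_is_i)^{1/2}$ and send $\sqrt P\,B_tu/\rho_t$, whose squared norm is at most $P$. On the noisy channel, receiver $i$ computes
\[
P^{-1/2}\sum_t\rho_tD_{it}Y_i(t)=u_i+P^{-1/2}\zeta_i,\qquad \zeta_i=\sum_t\rho_tD_{it}Z_i(t),
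\]
and rounds to the nearest allowed vector. The vector $\zeta_i$ is almost surely finite and depends on neither $u$ nor $P$. So the probability of a rounding error is at most
\[
\delta=\Pr\big(\|\zeta_i\|\ge\sqrt P/(2q)\big),
\]
which tends to $0$ as $P\to\infty$.

Repeating the scheme gives each user a discrete memoryless channel that is unaffected by the other users' symbols. By Fano's inequality with uniform inputs, its capacity per $T$ slots is at least
\[
(1-\delta)\,s_i\log q^2-1=s_i\log P-o(\log P).
\]
Coding separately for each user over the repetitions proves the lemma.

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

The converse is again Theorem \ref{thm:outer}. By leaving receive antennas unused, we may assume $N\le M\le2N$. Put $\tau_r=1/N+(r-1)/M$ and
\[
Q_1=\frac{(1,0,0)}{\tau_1},\qquad Q_2=\frac{(1,1,0)}{\tau_2},\qquad Q_3=\frac{(1,1,1)}{\tau_3}.
\]
Let $d$ lie in the claimed region, and order the users so that $d_1\ge d_2\ge d_3$. Then
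\begin{equation}\label{eq:share}
d=\tau_1(d_1-d_2)\,Q_1+\tau_2(d_2-d_3)\,Q_2+\tau_3d_3\,Q_3 .
\end{equation}
The weights are nonnegative and sum to $d_1/N+(d_2+d_3)/M\le1$. So $d$ is obtained by time sharing among the origin and these symmetric points, as for single-antenna receivers in \cite{MAT,RHCalt}. Theorem \ref{thm:two} gives $Q_1,Q_2\in\bD$. For $Q_3$ we use the next lemma.

\begin{lemma}\label{lem:merge}
Let $i\ne j$ and $a,b\in\mathbb{C}^M$, and let $X=a-b$ be sent in one noiseless slot. Afterwards the transmitter can compute a vector $c\in\mathbb{C}^M$, linear in $(a,b)$, such that receiver $i$ knows $a-c$ and receiver $j$ knows $b-c$.
\end{lemma}
\begin{IEEEproof}
The two receivers together have $2N\ge M$ outputs, and any $M$ of them determine $X$. Thus $a-b=FY_i-GY_j$ for matrices $F,G$ that depend only on the channel in that slot. Take
\begin{equation}\label{eq:merge}
c=a-FY_i=b-GY_j .
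\end{equation}
Then $a-c=FY_i$ and $b-c=GY_j$.
\end{IEEEproof}

\emph{\underline{Phase 1}} ($6N$ slots). For each of the three pairs $\{i,j\}$, with third user $l$, do the following $N$ times. Take new vectors $a$ for user $i$ and $b$ for user $j$. Send $a-b$ in one slot, and the vector $c$ of Lemma \ref{lem:merge} in the next. From the second slot, record the first $M-N\le N$ outputs of receiver $l$ in a list $p_l$.

Receiver $l$ knows $p_l$, which has $N(M-N)$ entries in all. If receivers $i$ and $j$ learn $p_l$, each has $M$ outputs for every such $c$. Each then finds $c$, and hence its own vector by Lemma \ref{lem:merge}.

\emph{\underline{Phase 2}} ($2(M-N)$ slots). Send the entries of $p_1-p_2$ and $p_2-p_3$ on $N$ antennas, $N$ entries per slot. Every receiver decodes both differences. It already knows one of the three lists, so it learns all three.

Each user belongs to two pairs, and so obtains $2MN$ symbols in $2(M+2N)$ slots. The ratio is $1/\tau_3$, so $Q_3\in\bD$ by Lemma \ref{lem:noise}. This proves the theorem.

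\begin{remark}[Relation to the Earlier Schemes]
Superposing two users' vectors is the idea of the scheme of \cite{MAT} for $M=2$, $N=1$; see \cite{AGK,ZW} for multi-antenna versions. In that scheme, the two users are afterwards sent the interference terms $H_ib$ and $H_ja$. Since $c=FH_ib-GH_ja$, identity \eqref{eq:merge} carries the same information when $M=2N$. When $M<2N$, it reduces these $2N$ numbers to the $M$ that are needed, with no further rank argument.
\end{remark}

\section{Conclusion}\label{sec:concl}

The outer bound of \cite{VV} for the $K$-user MIMO BC with delayed CSIT has been derived from one lemma on the entropy added by successive receive antennas. Its tightness for two users, and for three users with $N$ antennas each and $M\le2N$, follows from two short explicit schemes. No earlier converse or coding scheme for broadcast channels is assumed.

\end{document}
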